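\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of $p$-nuclearity for crossed products]{A short proof of $p$-nuclearity for $L^p$-operator crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in[1,\infty)$, and let $\alpha$ be a $p$-completely isometric action of a countable amenable group $G$ on an $L^p$-operator algebra $A$. Wang and Zhu showed that the crossed product $F^p(G,A,\alpha)$, identified with its image in the regular representation, is $p$-nuclear exactly when $A$ is. We derive this from one elementary lemma. The lemma also gives the equality of the full and reduced crossed products, which the earlier proof quotes, so that only F{\o}lner's condition and H\"older's inequality are needed. A six-dimensional example shows that the identification cannot be omitted from the statement.
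\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the theorem of Z.~Wang and S.~Zhu \cite{WZ} on $p$-nuclearity of crossed products by amenable groups. We begin with the objects involved.

\subsection{$L^p$-operator algebras}
Fix $p\in[1,\infty)$. An \emph{$L^p$-operator algebra} is a Banach algebra that can be realized isometrically as a closed subalgebra of $\cB(E)$, where $E$ is an $L^p$-space. The classical examples are the convolution algebras studied by C.~Herz \cite{Herz}. Much of the recent work starts from the $L^p$ versions of Cuntz algebras and crossed products constructed by N.~C.~Phillips \cite{PhCuntz,Ph}; see \cite{Gar} for a survey.

\subsection{$L^p$-operator crossed products}\label{S:cross}
Let $G$ be a countable discrete group with unit $e$, and let $\alpha$ be an action of $G$ by isometric automorphisms on a closed subalgebra $A\subset\cB(E)$. The finite sums $f=\sum_g f(g)\delta_g$ with $f(g)\in A$ form an algebra $C_c(G,A,\alpha)$ under the product $(a\delta_s)(b\delta_t)=a\alpha_s(b)\delta_{st}$.

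By a \emph{representation} of $A$ we mean a contractive homomorphism $\pi:A\to\cB(Y)$ with $Y$ an $L^p$-space. A \emph{covariant pair} $(\pi,v)$ consists of a representation $\pi$ and a homomorphism $v$ from $G$ to the invertible isometries of $Y$ such that $v_s\pi(a)v_s^{-1}=\pi(\alpha_s(a))$. We put $(\pi\rtimes v)(f)=\sum_g\pi(f(g))v_g$.

Each representation $\pi$ gives a \emph{regular} covariant pair $(\widetilde\pi,\lambda)$ on $l^p(G,Y)$, where
\[
(\widetilde\pi(a)\xi)(s)=\pi(\alpha_s^{-1}(a))\xi(s),\qquad(\lambda_g\xi)(s)=\xi(g^{-1}s).
\]
Thus $\Lambda_\pi=\widetilde\pi\rtimes\lambda$ is given by the $G\times G$ operator matrix
\begin{equation}\label{E:matrix}
\Lambda_\pi(f)=\big[\pi\big(\alpha_s^{-1}(f(st^{-1}))\big)\big]_{s,t\in G}.
\end{equation}

Call $\pi$ \emph{admissible} if it is nondegenerate and $Y$ is the $L^p$-space of a $\sigma$-finite measure. The \emph{full} and \emph{reduced crossed products} $F^p(G,A,\alpha)$ and $F^p_\lambda(G,A,\alpha)$ of \cite{Ph} are the completions of $C_c(G,A,\alpha)$ for
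\[
\|f\|_{F^p}=\sup_{(\pi,v)}\|(\pi\rtimes v)(f)\|,\qquad\|f\|_{F^p_\lambda}=\sup_\pi\|\Lambda_\pi(f)\|,
\]
with $\pi$ admissible in both suprema. Whenever these two algebras are mentioned, $A$ is assumed to have an isometric admissible representation. Since $\widetilde\pi$ is admissible when $\pi$ is, we have $\|f\|_{F^p_\lambda}\le\|f\|_{F^p}$.

When $\pi$ is the inclusion $A\subset\cB(E)$, we write $\iota$ for $\widetilde\pi$ and $\Lambda$ for $\Lambda_\pi$. The norm closure of the range of $\Lambda$ in $\cB(l^p(G,E))$ is denoted by $F^p_E(G,A,\alpha)$.

\subsection{$p$-nuclearity}
For a subspace $D\subset\cB(Y)$ and a finite set $K$, the space $M_K(D)$ of $K\times K$ matrices over $D$ is normed by its action on $l^p(K,Y)$. If $\theta$ is a linear map on $D$, then $\theta^{(K)}$ denotes $\theta$ applied to each entry. For $K=\{1,\dots,n\}$ we write $M_n(D)$ and $\theta^{(n)}$, and we set $M_n^p=\cB(l^p_n)$.

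\begin{defn}
A linear map $\theta$ between such subspaces is \emph{$p$-completely contractive} (respectively, \emph{$p$-completely isometric}) if every $\theta^{(n)}$ is contractive (respectively, isometric). The action $\alpha$ is \emph{$p$-completely isometric} if each $\alpha_g$ is.
\end{defn}

\begin{defn}[{\cite{ALR}}]
A closed subalgebra $D\subset\cB(Y)$ is \emph{$p$-nuclear} if, given a finite set $S\subset D$ and $\varepsilon>0$, one can find $n$ and $p$-completely contractive maps $\tau:D\to M_n^p$ and $\sigma:M_n^p\to D$ with $\|\sigma\tau(x)-x\|<\varepsilon$ for $x\in S$.
\end{defn}

For $C^*$-algebras, a crossed product by a discrete amenable group is nuclear exactly when the coefficient algebra is \cite[Theorem 4.2.6]{BO}. G.~An, J.-J.~Lee and Z.-J.~Ruan \cite[Proposition 5.1]{ALR} showed that $F^p_\lambda(G)$ is $p$-nuclear for amenable $G$. Wang and Zhu \cite{WZ} extended this to crossed products and applied it to $L^p$-Cuntz algebras and rotation algebras. Later work concerns the converse for groups \cite{Wang} and $l^p$ uniform Roe algebras \cite{Chung}.

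The definition of $p$-nuclearity involves matrix norms, whereas the crossed products were defined only as Banach algebras. Wang and Zhu supply the matrix norms by the following convention, which is in force throughout their proof:
\begin{equation}\tag{$*$}\label{E:conv}
\text{$\Lambda$ is isometric for $\|\cdot\|_{F^p_\lambda}$, and so identifies $F^p_\lambda(G,A,\alpha)$ with $F^p_E(G,A,\alpha)$.}
\end{equation}
We prove the following.

\begin{thm}\label{T:main}
Let $p\in[1,\infty)$, let $E$ be an $L^p$-space, and let $A\subset\cB(E)$ be a closed subalgebra. Let $\alpha$ be a $p$-completely isometric action of a countable discrete amenable group $G$ on $A$. Then
\begin{enumerate}
\item[(i)] $F^p_E(G,A,\alpha)$ is $p$-nuclear if and only if $A$ is $p$-nuclear;
\item[(ii)] $F^p(G,A,\alpha)=F^p_\lambda(G,A,\alpha)$ isometrically.
\end{enumerate}
In particular, under the convention \eqref{E:conv}, the full crossed product $F^p(G,A,\alpha)$ is $p$-nuclear if and only if $A$ is $p$-nuclear.
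\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(i)] The last assertion is \cite[Theorem 1.3]{WZ}. The separability, $\sigma$-finiteness and nondegeneracy assumed there are not needed for part (i).

\item[(ii)] Although \eqref{E:conv} appears only in the proof in \cite{WZ}, it has to be read as part of the statement. Without it the assertion about $F^p(G,A,\alpha)$ is false, however that algebra is represented (Example \ref{Eg}). For separable $A$, \emph{some} isometric representation of $A$ satisfies \eqref{E:conv} \cite[Lemma 3.19]{Ph}, but changing the representation can change the matrix norms of $A$.

\item[(iii)] The approximating maps used below are not new. They are those of \cite[Lemma 4.2.3]{BO} and \cite{ALR,WZ}, and in \cite{BO} they also serve to compare the full and reduced $C^*$-norms. The operators $V$ and $W$ of Lemma \ref{L:key} come from the transference method \cite{CW}. They are implicit in the test vectors of \cite{WZ}, and a similar factorization is used for Schur multipliers in \cite{Chung}.

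\item[(iv)] The simplification lies in what has to be verified. The proof in \cite{WZ}, the only earlier one known to us for general $p$, uses four lemmas and a duality computation at every matrix level. It also quotes Theorem \ref{T:main}\,(ii), a result announced by Phillips (see \cite[Section 4]{GT}). Here both approximating maps are written in the form $T\mapsto VTW$, for all covariant pairs at once. Complete contractivity is then automatic, part (ii) takes one line, and no dual space or positivity argument is needed. The case of a one-point set replaces the lemma on the conditional expectation.
\end{enumerate}
\end{rmk}

Two corollaries give versions for full crossed products that need no convention. The first says that $F^p_E(G,A,\alpha)$ is itself the full crossed product once representations are required to respect the matrix norms of $A$. For $p=2$, compare \cite{KR}.

\begin{cor}\label{C:cc}
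In the setting of Theorem \ref{T:main}, let $(\pi,v)$ be a covariant pair with $\pi$ $p$-completely contractive. Then $\pi\rtimes v$ extends to a $p$-completely contractive homomorphism on $F^p_E(G,A,\alpha)$.
\end{cor}

For the second, define the \emph{universal matrix norms} on $A$ and on $F^p(G,A,\alpha)$ by $\sup_\pi\|\pi^{(n)}(\cdot)\|$ and $\sup_{(\pi,v)}\|(\pi\rtimes v)^{(n)}(\cdot)\|$, with $\pi$ admissible.

\begin{cor}\label{C:univ}
Let $\alpha$ be any isometric action of a countable discrete amenable group $G$ on $A$. If $A$ and $F^p(G,A,\alpha)$ both carry their universal matrix norms, then one of them is $p$-nuclear if and only if the other is.
\end{cor}

Section 2 contains the proof of Theorem \ref{T:main}, followed by the example. The corollaries are proved in Section 3.

\section{Proof of the main result}

\subsection{Auxiliary results}
We use two immediate facts.
\begin{enumerate}
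\item[(a)] If $V$ and $W$ are contractions, then $T\mapsto VTW$ is $p$-completely contractive. Indeed, its $n$-th amplification is $T\mapsto V^{\oplus n}TW^{\oplus n}$, and the norm of a block diagonal operator on an $l^p$-sum is the supremum of the norms of its blocks.
\item[(b)] If $\theta$ is $p$-completely contractive, then so is $\theta^{(K)}$, because $(\theta^{(K)})^{(n)}=\theta^{(\{1,\dots,n\}\times K)}$.
\end{enumerate}

For a nonempty finite set $K\subset G$, define $\varphi_K:C_c(G,A,\alpha)\to M_K(A)$ and $\psi_K:M_K(A)\to C_c(G,A,\alpha)$ by
\[
\varphi_K(f)=\big[\alpha_s^{-1}(f(st^{-1}))\big]_{s,t\in K},\qquad
\psi_K([a_{s,t}])=\frac1{|K|}\sum_{s,t\in K}\alpha_s(a_{s,t})\delta_{st^{-1}}.
\]

\begin{lem}\label{L:key}
Let $f\in C_c(G,A,\alpha)$.
\begin{enumerate}
\item[(i)] For every representation $\pi$ on $Y$, the operator $\pi^{(K)}(\varphi_K(f))$ is the compression of $\Lambda_\pi(f)$ to $l^p(K,Y)$.
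\item[(ii)] For every covariant pair $(\pi,v)$ on $Y$, there are contractions $W:Y\to l^p(K,Y)$ and $V:l^p(K,Y)\to Y$ such that
\[
(\pi\rtimes v)(\psi_K(T))=V\,\pi^{(K)}(T)\,W\qquad\text{for all }T\in M_K(A).
\]
\item[(iii)] $\psi_K\varphi_K(f)=\sum_{g}\frac{|K\cap gK|}{|K|}\,f(g)\delta_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is \eqref{E:matrix}.

(ii) Put
\[
W\xi=|K|^{-1/p}\,(v_t^{-1}\xi)_{t\in K},\qquad V\eta=|K|^{1/p-1}\sum_{s\in K}v_s\eta_s.
\]
Then $W$ is isometric, and $V$ is contractive by H\"older's inequality. For $T=[a_{s,t}]$, covariance gives
\[
V\pi^{(K)}(T)W=\frac1{|K|}\sum_{s,t\in K}v_s\pi(a_{s,t})v_t^{-1}
=\frac1{|K|}\sum_{s,t\in K}\pi(\alpha_s(a_{s,t}))v_{st^{-1}}.
\]

(iii) The left side is $|K|^{-1}\sum_{s,t\in K}f(st^{-1})\delta_{st^{-1}}$, and exactly $|K\cap gK|$ pairs $(s,t)$ satisfy $st^{-1}=g$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
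By F{\o}lner's condition there are nonempty finite sets $K_j\subset G$ with $|K_j\cap gK_j|/|K_j|\to1$ for each $g\in G$. As $f$ has finitely many terms, Lemma \ref{L:key}\,(iii) gives
\begin{equation}\label{E:limit}
\psi_{K_j}\varphi_{K_j}(f)\longrightarrow f\quad\text{in every seminorm on }C_c(G,A,\alpha).
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Write $C=F^p_E(G,A,\alpha)$. By \eqref{E:matrix}, $\Lambda$ is injective, so we regard $C_c(G,A,\alpha)$ as a dense subalgebra of $C$.

By Lemma \ref{L:key}\,(i) and (a), $\varphi_K$ extends to a $p$-completely contractive map $C\to M_K(A)$. The representation $\iota=\bigoplus_{s\in G}\alpha_s^{-1}$ is $p$-completely contractive because each summand is. Hence Lemma \ref{L:key}\,(ii) for the pair $(\iota,\lambda)$, with (a) and (b), shows that $\psi_K:M_K(A)\to C$ is $p$-completely contractive.

``$\Longrightarrow$''. Let $S\subset A$ be finite and $\varepsilon>0$. Take $K=\{e\}$, so that $M_K(A)=A$ and $\varphi_K\psi_K=\id_A$. Choose $p$-completely contractive maps $\tau:C\to M_n^p$ and $\sigma:M_n^p\to C$ such that $\sigma\tau$ is within $\varepsilon$ of the identity on $\psi_K(S)$. Then $(\varphi_K\sigma)(\tau\psi_K)$ is within $\varepsilon$ of the identity on $S$.

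``$\Longleftarrow$''. Let $S\subset C$ be finite and $\varepsilon>0$. The maps $\psi_K\varphi_K$ are contractions, so the convergence \eqref{E:limit} extends to all of $C$. Fix $K$ with $\|\psi_K\varphi_K(x)-x\|<\varepsilon/2$ for $x\in S$. Choose $p$-completely contractive maps $\tau:A\to M_n^p$ and $\sigma:M_n^p\to A$ such that $\sigma\tau$ moves each entry of each $\varphi_K(x)$, $x\in S$, by less than $\varepsilon/(2|K|^2)$. By (b), the maps
\[
C\xrightarrow{\ \tau^{(K)}\varphi_K\ }M_K(M_n^p)=M^p_{n|K|}\xrightarrow{\ \psi_K\sigma^{(K)}\ }C
\]
are $p$-completely contractive. The norm of a matrix is at most the sum of the norms of its entries, so their composite sends each $x\in S$ to within $\varepsilon/2$ of $\psi_K\varphi_K(x)$, and hence to within $\varepsilon$ of $x$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For a covariant pair $(\pi,v)$ with $\pi$ admissible, Lemma \ref{L:key} gives
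\[
\|(\pi\rtimes v)(\psi_K\varphi_K(f))\|\le\|\pi^{(K)}(\varphi_K(f))\|\le\|\Lambda_\pi(f)\|\le\|f\|_{F^p_\lambda}.
\]
By \eqref{E:limit}, $\|f\|_{F^p}\le\|f\|_{F^p_\lambda}$. The reverse inequality was noted in Section \ref{S:cross}.
\end{proof}

This completes the proof of Theorem \ref{T:main}. The following example is independent of it, and shows that \eqref{E:conv} cannot be dropped.

\begin{eg}\label{Eg}
Let $p=2$ and $E=l^2_3$, and let $A=\mathrm{span}\{e_{11},e_{21},e_{31}\}\subset M_3^2$, where the $e_{ij}$ are the matrix units. Let $G=\{e,g\}$, and let $\alpha_g$ be conjugation by $\mathrm{diag}(1,1,-1)$. Then $A$ acts nondegenerately and $\alpha$ is $2$-completely isometric. Moreover $A$ is $2$-nuclear, being the range of the projection $T\mapsto Te_{11}$ on $M_3^2$. We claim that the six-dimensional algebra $B=F^2(G,A,\alpha)$ is not $2$-nuclear in any isometric representation on a Hilbert space.

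In $B$, put
\[
q_\pm=\tfrac12(e_{11}\delta_e\pm e_{11}\delta_g),\qquad q=q_++q_-,\qquad x=(e_{21}\delta_e)q_++(e_{31}\delta_e)q_-.
\]
The elements $q,q_+,q_-$ are nonzero contractive idempotents, and $q_+q_-=q_-q_+=0$. Also
\[
qB=\bC q_++\bC q_-,\qquad xq=x,\qquad qx=0,\qquad\|xq_\pm\|\le1.
\]
The formulas
\[
\pi(a_1e_{11}+a_2e_{21}+a_3e_{31})=\begin{pmatrix}a_1&0&0\\0&a_1&0\\a_2&a_3&0\end{pmatrix},\qquad v_g=\mathrm{diag}(1,-1,1)
\]
define a covariant pair with $\pi$ isometric and admissible. It sends $x$ to $e_{31}+e_{32}$, so $\|x\|\ge\sqrt2$. Thus $y=x/\|x\|$ satisfies $\|yq_\pm\|^2\le\frac12$.

Suppose that $B\subset\cB(H)$ isometrically and that $B$ is $2$-nuclear. Then $q$ and $q_\pm$ are orthogonal projections. By the Arveson--Wittstock theorem \cite[Theorem 4.1.5]{ER}, every complete contraction $B\to M_n^2$ extends to a complete contraction on $\cB(H)$. So there are linear contractions $\cB(H)\to B$ that converge to the identity on $B$. Since $B$ is finite dimensional, they have a pointwise cluster point $\Phi$, which is a contractive projection onto $B$.

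Write $q\Phi(z)=\omega_+(z)q_++\omega_-(z)q_-$. Each $\omega_\pm$ is a contractive functional with $\omega_\pm(q_\pm)=1$. It is therefore a state, and $\omega_\pm(z)=\omega_\pm(q_\pm zq_\pm)$. Let $h=(q-y^*y)^{1/2}$. Since $h\ge h^2$,
\[
\omega_\pm(h)\ge1-\|yq_\pm\|^2\ge\tfrac12,\qquad\text{so}\qquad\Phi(h)^*\Phi(h)\ge\Phi(h)^*q\,\Phi(h)\ge\tfrac14q.
\]
On the other hand, $hy=hqy=0$ gives $(h\pm y)^*(h\pm y)=q$, and hence $\|\Phi(h)\pm y\|\le1$. Averaging over the two signs gives $\Phi(h)^*\Phi(h)+y^*y\le1$. Compressing by $q$, we obtain $y^*y\le\frac34q$, which contradicts $\|y\|=1$.
\end{eg}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{C:cc}]
Give $C_c(G,A,\alpha)$ the matrix norms of $F^p_E(G,A,\alpha)$. By Lemma \ref{L:key}, (a) and (b), each map
\[
f\longmapsto(\pi\rtimes v)(\psi_K\varphi_K(f))=V\pi^{(K)}(\varphi_K(f))W
\]
is $p$-completely contractive. By \eqref{E:limit}, $\pi\rtimes v$ is a pointwise limit of such maps. It is therefore $p$-completely contractive, and it extends by continuity.
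\end{proof}

\begin{proof}[Proof of Corollary \ref{C:univ}]
For each matrix over $A$, choose a sequence of admissible representations along which its universal norm is approached. Let $\{\pi_i\}$ be the set of all representations chosen, and let $E$ be the $l^p$-sum of their spaces. Then $E$ is an $L^p$-space, and $\bigoplus_i\pi_i$ realizes $A$ in $\cB(E)$ with its universal matrix norms. The action is $p$-completely isometric for these norms, because $\pi\mapsto\pi\circ\alpha_g$ permutes the admissible representations.

Since $\Lambda=\bigoplus_i\Lambda_{\pi_i}$, the matrix norms that $\Lambda$ induces on $C_c(G,A,\alpha)$ are at most the universal ones. Every admissible representation is $p$-completely contractive on $A\subset\cB(E)$, so Corollary \ref{C:cc} gives the opposite inequality. Hence $F^p_E(G,A,\alpha)$ is $F^p(G,A,\alpha)$ with its universal matrix norms, and Theorem \ref{T:main}\,(i) applies.
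\end{proof}

\end{document}
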